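\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\title[Diophantine approximation with smooth numbers]{Diophantine approximation with smooth numbers and Hecke eigenvalues on sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta<79/219=0.3607\ldots$. We prove that there is a constant $C=C(\theta)$ such that, for every irrational $\alpha$, the inequality $\|n\alpha\|<n^{-\theta}$ has infinitely many solutions in $(\log n)^C$-smooth integers $n$. Nath and Rahaman obtained the exponent $6/17=0.3529\ldots$. The proof combines the dispersion method with the Kuznetsov formula. Its main new ingredient is a bound for Hecke eigenvalues on a sparse set of large integers, on average over the Maass forms of a given level.
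\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}
Let $\alpha$ be irrational, and write $\|x\|$ for the distance between $x$ and $\mathbb Z$. The inequality
\begin{equation}\label{main}
\|n\alpha\|<n^{-\theta}
\end{equation}
has infinitely many solutions when $\theta=1$. If the prime factors of $n$ are constrained, then classical bilinear estimates for exponential sums do not reach beyond $\theta=1/3$. For primes, Matom\"aki \cite{Ma} obtained every $\theta<1/3$, building on work of Heath-Brown and Jia \cite{HBJ}. For products of two primes, Irving \cite{Ir} obtained every $\theta<8/23$.

An integer is \emph{$y$-smooth} if all its prime factors are at most $y$. Yau \cite{Yau} solved \eqref{main} in $n^\eps$-smooth integers for $\theta<1/3$. Baker \cite{Bak} solved it in $(\log n)^C$-smooth integers for $\theta<1/3-2/(3C)$. Nath and Rahaman \cite{NR} then passed $1/3$, reaching every $\theta<6/17$ when $C$ is large.

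Their argument leads to sums of Kloosterman fractions $e(c\overline{n_1}/n_2)$ with $n_1,n_2\asymp N$ and $c\approx N^2$. By factoring one of the smooth variables they save $N^{1/6}$ for each $c$. This is more than the bounds for arbitrary coefficients in \cite{DFI,BC,DRZ,Pa} provide, the best of which saves $N^{1/12}$.

\subsection{Main result}

\begin{thm}\label{T1}
Let $0<\theta<79/219$. There is a constant $C$, depending only on $\theta$, such that for every irrational $\alpha$ the inequality \eqref{main} has infinitely many solutions in $(\log n)^C$-smooth integers $n$.
\end{thm}

These solutions are $Y$-smooth for every $Y\ge(\log n)^C$, so Theorem \ref{T1} contains \cite[Theorem 1]{NR}.

\begin{rem}
One expects Theorem \ref{T1} to hold for all $\theta<1$, and our result is far from this. For fixed $C>1$ the exponent cannot exceed $1-1/C$, by the Borel--Cantelli lemma.
\end{rem}

We depart from \cite{NR} in two ways. First, we keep both the numerator $c$ and a factor of the denominator inside the Cauchy--Schwarz inequality, and we treat the resulting sums by the Kuznetsov formula. Arrangements of this kind go back to Deshouillers and Iwaniec \cite{DI}, and Drappeau \cite{Dr} used one for smooth numbers.

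The spectral expansion involves Hecke eigenvalues $\lambda_g(\ell)$ of Maass forms of level $r$, at about $r$ integers $\ell$ of size nearly $r^5$. These integers are too large and too sparse for the spectral large sieve. Our second step, Theorem \ref{T4}, shows that many forms cannot all be very large on the same sparse set. It saves a power of $r$ over what the eighth moment bound gives for one form at a time.

The proof of Theorem \ref{T4} applies a large sieve for symmetric fourth powers, in the style of \cite{DK,TZ,PT}, to the cube of the sum. A difficulty is that distinct forms might have the same symmetric fourth power. We show that this lift has small fibres outside a sparse set of forms. For this we combine Duke's method for counting forms of weight one \cite{Du} with Linnik's argument as used by Duke and Kowalski \cite{DK}.

When $Y$ is a sufficiently large power of $n$, a device of Balog \cite{Bal} gives a larger exponent by elementary means. We record this as a complement.

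\begin{prop}\label{P1}
Let $0<\theta<1/2$ and $\gamma>\theta/\sqrt e$. For every irrational $\alpha$, the inequality \eqref{main} has infinitely many solutions in $n^\gamma$-smooth integers $n$.
\end{prop}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $n\sim N$ for $N<n\le2N$. The $k$-fold divisor function is $\tau_k$, and $\tau=\tau_2$. In a fraction $\overline n/s$, the bar denotes the inverse modulo $s$. The Kloosterman sum is $S(m,n;s)$. A hat denotes the Fourier transform on $\mathbb R$, or the Fourier coefficients of a $1$-periodic function. The number $\eps>0$ is arbitrarily small and may change from line to line.

We fix smooth functions $\phi,\psi\colon\mathbb R\to[0,1]$. The function $\phi$ is supported in $[-1,1]$ and has $\widehat\phi(0)>0$. The function $\psi$ is supported in $[1/2,5]$ and equals $1$ on $[1,4]$.

Sections \ref{s3}--\ref{s5} involve a parameter $T\ge1$. There, $A\pc B$ means that $|A|\ll_\eps x^\eps T^{O(1)}B$, where $x$ is the product of the size parameters present and the exponent of $T$ is absolute.

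\subsection{Organization of the paper}
Section \ref{s2} derives Theorem \ref{T1} from a trilinear estimate, Theorem \ref{T2}. Section \ref{s3} contains counting lemmas and the results we quote on automorphic forms. Hecke eigenvalues are treated in Section \ref{s4} and Kloosterman fractions in Section \ref{s5}. Section \ref{s6} proves Proposition \ref{P1}, and Section \ref{s7} proves Theorem \ref{T2}.

\section{Set-up and proof of Theorem \ref{T1}}\label{s2}

Fix $1/3<\theta<79/219$. Let $a/q$ be a convergent to $\alpha$ with $q$ large, and put
\begin{equation}\label{XH}
X=q^{2/(1+\theta)},\qquad H=X^\theta,\qquad \Phi(x)=\sum_{p\in\mathbb Z}\phi\big(H(x-p)\big).
\end{equation}
Then $q^2=XH$, and by Poisson summation
\begin{equation}\label{Phi}
\Phi(x)=\frac1H\sum_{h\in\mathbb Z}\widehat\phi(h/H)e(hx).
\end{equation}
Let $\sigma=(79-219\theta)/100$, and let $\eta>0$ be sufficiently small in terms of $\sigma$. Define
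\[
E=X^\eta,\quad N=HE,\quad M=X/N,\quad Z=H^3/X,\quad U=ZX^\sigma,\quad W=N/U.
\]
These parameters satisfy
\begin{equation}\label{rel}
\frac qM=\frac{NH}q=EZ^{1/2},\qquad U^{79}=H^{18}X^{-21\sigma}.
\end{equation}

\begin{thm}\label{T2}
Let $a_m,b_u,b'_w\in[-1,1]$, where $b_u=0$ unless $u$ is squarefree. Then
\[
\sum_{m\sim M}\sum_{u\sim U}\sum_{w\sim W}a_mb_ub'_w
\Big(\Phi(muw\alpha)-\frac{\widehat\phi(0)}H\Big)\ll_{\theta,\eta}\frac{X^{1-\eta/3}}H .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1} assuming Theorem \ref{T2}]
Take $C=4/\eta$. Let all three sequences be the indicator function of the squarefree $(\log X)^C$-smooth integers. By Lemma \ref{smooth} below, the terms $\widehat\phi(0)/H$ add up to at least $X^{1-\eta/4-o(1)}/H$. This exceeds the error term when $q$ is large.

Hence some $(\log X)^C$-smooth $n\in(X,8X]$ has $\Phi(n\alpha)>0$, and so $\|n\alpha\|\le X^{-\theta}$. Let $q\to\infty$. Since $\theta$ may be taken arbitrarily close to $79/219$, the theorem follows.
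\end{proof}

\subsection{Proof sketch of Theorem \ref{T2}}
We ignore small powers of $X$ in this outline. Cauchy's inequality in $m$ reduces matters to showing that
\[
\sum_{c\in\cC}\ \sum_{u\sim U}\sum_{w\sim W}\sum_{n\asymp N}(\text{coefficients})\,e\Big(\frac{c\overline n}{uw}\Big)
\]
is smaller than $N^2$. Here $\cC$ is a set of $Z$ integers of size $N^2$. Since $U$ is slightly larger than $Z$, square-root cancellation in $c$ and $u$ is enough.

We prove this cancellation in mean square over $w$ and $n$. The off-diagonal terms have level $r\approx Z^2$. They are acceptable if $Z^{7/2}\Lambda\le N$, where $\Lambda$ is the average size of $|\lambda_g(\ell)|$ on a set of $Z^2$ integers $\ell\approx N^2Z$. Theorem \ref{T4} gives $\Lambda^8\le (N^2/Z)r^{-1/3}$. The resulting condition is $Z^{79}\le N^{18}$, that is, $79(3\theta-1)\le18\theta$.

\section{Preliminaries}\label{s3}

\subsection{Counting lemmas}

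\begin{lem}\label{smooth}
Fix $C\ge2$ and let $y=(\log X)^C$. For $1\le V\le X$, at least $V^{1-1/C}X^{-o(1)}$ integers $v\sim V$ are squarefree and $y$-smooth.
\end{lem}

\begin{proof}
Let $k=\lfloor\log V/\log y\rfloor$. There are at least $y/(3\log y)$ primes in $(y/2,y]$. So the number of products $v_0$ of $k$ distinct such primes is at least $(y/(3\log X))^k\ge V^{1-1/C}X^{-o(1)}$. Each has $v_0\le V$.

The product of the primes up to $y/2$ exceeds $2X$. By Bertrand's postulate and induction, its consecutive divisors have ratio at most $2$. It therefore has a divisor $v_1$ with $v_0v_1\sim V$. Different $v_0$ give different products $v_0v_1$.
\end{proof}

\begin{lem}\label{bohr}
Let $\delta>0$. An interval $I$ contains $O\big((1+|I|/q)(1+q\delta)\big)$ integers $c$ with $\|c\alpha\|\le\delta$. If $\delta<1/(2q)$, then no such integer has $1\le|c|\le q/2$.
\end{lem}

\begin{proof}
For $1\le|c|\le q/2$ we have $\|c\alpha\|\ge1/q-|c|/q^2\ge1/(2q)$. Thus the points $c\alpha$ are $1/(2q)$-separated modulo $1$ as $c$ runs over any interval of length $q/2$.
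\end{proof}

\subsection{The Kuznetsov formula}
Let $r$ be squarefree. All forms have trivial nebentypus. We write $\int df$ for the sum over orthonormal bases of holomorphic and Maass cusp forms on $\Gamma_0(r)$, together with the integrals over the Eisenstein series attached to the $\tau(r)$ cusps. Let $t_f$ be the spectral parameter of $f$, or its weight if $f$ is holomorphic. Let $\rho_f(n)$ be its Fourier coefficients at $\infty$, with the usual archimedean factors absorbed so that the following statements hold.

For $m,n\ge1$ and $\varphi\in C_c^\infty(0,\infty)$, the Kuznetsov formula \cite[Theorem 1]{DI} reads
\begin{equation}\label{kuz}
\sum_{s\equiv0\ (r)}\frac{S(m,\pm n;s)}s\,\varphi\Big(\frac{4\pi\sqrt{mn}}s\Big)
=\int\varphi^\pm(f)\,\overline{\rho_f(m)}\rho_f(\pm n)\,df .
\end{equation}
Suppose that $\varphi(z)$ is supported on $z\asymp\Xi$ and that $\varphi^{(j)}\ll_j\Xi^{-j}$ for all $j$. Then the Bessel transforms satisfy
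\begin{equation}\label{bessel}
\varphi^\pm(f)\ll_j(1+\Xi^{-1/2})\Big(1+\frac{|t_f|}{1+\Xi}\Big)^{-j}.
\end{equation}
See \cite[Lemma 7.1]{DI} and \cite[\S2]{BHM}. The term $\Xi^{-1/2}$ allows for exceptional eigenvalues. The spectral large sieve \cite[Theorem 2]{DI} states that
\begin{equation}\label{LS}
\int_{|t_f|\le T}\Big|\sum_{n\le D}a_n\rho_f(\pm n)\Big|^2df\ll_\eps D^\eps\Big(T^2+\frac Dr\Big)\|a\|_2^2 .
\end{equation}

We use the bases of \cite[\S5]{BM}. Each cusp form $f$ in them comes from a newform $g$ of some level $r_1\mid r$, and each $g$ gives at most $\tau(r)$ forms $f$. By that construction and the bound of Hoffstein and Lockhart \cite{HL},
\begin{equation}\label{old}
\rho_f(\pm n)\pc r^{-1/2}\sum_{d\mid(n,\,r/r_1)}d^{1/2}|\lambda_g(n/d)|\qquad(|t_f|\le T),
\end{equation}
where $\lambda_g$ denotes the normalized Hecke eigenvalues. For Eisenstein series with $|t_f|\le T$, the explicit formula for the coefficients \cite[\S3]{DI} gives $\rho_f(\pm n)\pc1$.

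Let $\cG=\cG(r,T)$ be the set of Maass newforms of level exactly $r$ with $|t_g|\le T$. Their Hecke eigenvalues are real, and $|\lambda_g(p^j)|\le1$ for $p\mid r$. Iwaniec's bound $|\rho_g(1)|^2\gg r^{-1}(rT)^{-\eps}$ \cite{Iw} and \eqref{LS} give
\begin{equation}\label{LSnew}
\sum_{g\in\cG}\Big|\sum_{n\le D}a_n\lambda_g(n)\Big|^2\pc(r+D)\|a\|_2^2 .
\end{equation}
In particular $|\cG|\pc r$.

\subsection{Symmetric powers}\label{symm}
Let $g\in\cG$. For $p\nmid r$ write $\lambda_g(p)=z+z^{-1}$, where $z=z_g(p)$ has $|z|\ge1$. Then either $z$ is real or $|z|=1$.

Let $j\in\{2,4\}$. By \cite{GJ,Kim,He} there is an automorphic representation $\sym^jg$ of $\mathrm{GL}_{j+1}$ that agrees with the local symmetric power lift at every place. It is self-dual, and its Satake parameters at $p\nmid r$ are $z^j,z^{j-2},\dots,z^{-j}$. At $p\mid r$ it is the Steinberg representation. We need three further facts.

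\smallskip
(i) \emph{The representation $\sym^jg$ is cuspidal.} Otherwise, by \cite{GJ,KS}, some $\sym^ig$ with $1\le i<j$ would be invariant under a nontrivial twist of finite order. Its local components are unramified or unramified twists of Steinberg. The twisting character would then be unramified at every prime, which is impossible over $\mathbb Q$.

\smallskip
(ii) \emph{The map $g\mapsto\sym^2g$ is injective on $\cG$.} By \cite[Theorem 4.1.2]{Ra}, forms with the same image are quadratic twists of each other. A nontrivial quadratic twist of $g$ does not have squarefree level.

\smallskip
(iii) Let $\pi=\sym^jg$ and $\pi'=\sym^jg'$ with $g,g'\in\cG$. The Rankin--Selberg function $L(s,\pi\times\pi')$ is entire, apart from a simple pole at $s=1$ when $\pi\cong\pi'$. At $p\mid r$, the tensor product of the two local parameters is the sum of the special representations of dimensions $1,3,\dots,2j+1$. Hence the local factor is $\prod_{i=0}^j(1-p^{-s-i})^{-1}$, and the conductor is $r^{j(j+1)}$. The convexity bound, which is unconditional by Li \cite{Li}, gives
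\begin{equation}\label{convex}
\operatorname*{Res}_{s=1}L(s,\pi\times\pi)\pc1,\qquad
L(\eps+it,\pi\times\pi')\pc r^{j(j+1)/2}(1+|t|)^{O(1)}.
\end{equation}

\section{Hecke eigenvalues on sparse sets}\label{s4}

\begin{thm}\label{T4}
Let $r$ be squarefree, and let $\nu$ be a non-negative function on the integers in $[1,L]$. Then
\[
\frac1r\sum_{g\in\cG(r,T)}\Big(\sum_\ell\nu(\ell)|\lambda_g(\ell)|\Big)^2
\pc\frac{L^{1/4}}{r^{1/12}}\|\nu\|_1^{3/2}\|\nu\|_2^{1/2}+r^{5/6}\|\nu\|_1^2 .
\]
\end{thm}

The point is the factor $r^{-1/12}$. We begin with a large sieve inequality. The positivity argument in its proof is that of \cite{TZ,PT}. We include it because we need the exact conductor.

\begin{lem}\label{symLS}
Let $j\in\{2,4\}$, and suppose that $g\mapsto\pi_g=\sym^jg$ is injective on $\cH\subseteq\cG$. Then
\[
\sum_{g\in\cH}\Big|\sum_{\substack{n\le D\\(n,r)=1}}a_n\lambda_{\pi_g}(n)\Big|^2
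\pc\big(D+|\cH|\,r^{j(j+1)/2}\big)\|a\|_2^2,
\]
where $\lambda_\pi(n)$ denotes the $n$th coefficient of $L(s,\pi)$.
\end{lem}

\begin{proof}
For $(n,r)=1$, Cauchy's identity gives
\[
\lambda_{\pi\times\pi'}(n)=\prod_{p^v\|n}\ \sum_{|\mu|=v}s_\mu(\pi_p)s_\mu(\pi'_p).
\]
Here $\mu$ runs over partitions, and $s_\mu(\pi_p)$ is the Schur polynomial in the Satake parameters, which is real for our representations. Choosing $\mu=(v)$ at every prime gives the term $\lambda_\pi(n)\lambda_{\pi'}(n)$. Every other choice also gives a positive semidefinite matrix in $(\pi,\pi')$. So for any complex numbers $b_g$,
\[
\sum_{\substack{n\le D\\(n,r)=1}}\Big|\sum_{g\in\cH}b_g\lambda_{\pi_g}(n)\Big|^2
\ll\sum_{g,g'\in\cH}b_g\overline{b_{g'}}\sum_{(n,r)=1}\lambda_{\pi_g\times\pi_{g'}}(n)e^{-n/D}.
\]
The inner sum equals
\[
\frac1{2\pi i}\int_{(2)}L(s,\pi_g\times\pi_{g'})\prod_{p\mid r}\prod_{v=0}^j(1-p^{-s-v})\,\Gamma(s)D^s\,ds .
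\]
Move the contour to $\Re s=\eps$. By \eqref{convex}, the result is $\pc D\,1_{g=g'}+r^{j(j+1)/2}$. The lemma follows by duality.
\end{proof}

To apply this with $j=4$, we must control the fibres of the lift.

\begin{lem}\label{fibre}
There is a set $\cG_0\subseteq\cG$ with $|\cG_0|\pc r^{11/12}$ such that, for each $g\in\cG\setminus\cG_0$,
\[
\#\{g'\in\cG:\sym^4g'\cong\sym^4g\}\pc1 .
\]
\end{lem}

\begin{proof}
We may assume that $r$ is large, since otherwise we can take $\cG_0=\cG$. Put $P=r^{1/12}$, and let $\cP$ be the set of primes $p\sim P$ not dividing $r$. Then $|\cP|\gg P/\log P$. For $p\in\cP$ write
\[
A=\lambda_g(p^2),\qquad B=\lambda_g(p^4)=A^2-A-1 .
\]
Call $p$ \emph{good} for $g$ if $B>0$. Let $\cG_0$ consist of the forms with fewer than $|\cP|/100$ good primes.

Consider $R_g(p)=A^2B(4-B)$. It is positive only if $0<B<4$, and then $|A|<3$ and $R_g(p)\le36$. Therefore
\[
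\sum_{p\in\cP}R_g(p)\le0.36\,|\cP|\qquad(g\in\cG_0).
\]
The Hecke relations give $A^2=1+A+B$ and $AB=A+B+\lambda_g(p^6)$. So, when expanded in terms of the $\lambda_g(p^i)$, the products $A^2B$ and $A^2B^2$ have constant terms $1$ and $3$ respectively. Thus
\[
R_g(p)=1+\sum_{i=1}^{12}\kappa_i\lambda_g(p^i)
\]
with absolute constants $\kappa_i$. It follows that every $g\in\cG_0$ has $|\sum_{p\in\cP}\lambda_g(p^i)|\gg|\cP|$ for some $1\le i\le12$. Since $(2P)^{12}\ll r$, the inequality \eqref{LSnew} gives $|\cG_0|\pc r/|\cP|\pc r^{11/12}$.

Now let $g\notin\cG_0$, and let $\cH$ be its fibre. The first two elementary symmetric functions of the Satake parameters of $\sym^4g$ at $p$ are $B$ and $(A-1)B$. So at a good prime, $\sym^4g$ determines $A$. Moreover $|A|>1/2$ there, because $A^2-A-1>0$.

Put $a_n=\lambda_{\sym^2g}(n)$ if $n$ is a product of $48$ distinct good primes, and $a_n=0$ otherwise. This sequence is supported on $n\ll r^4$, and $\|a\|_2^2\gg r^4(\log r)^{-48}$. For every $g'\in\cH$ we have $\sum_na_n\lambda_{\sym^2g'}(n)=\|a\|_2^2$. By fact (ii), Lemma \ref{symLS} applies to $\cH$ with $j=2$. It gives
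\[
|\cH|\,\|a\|_2^2\pc r^4+|\cG|r^3\pc r^4 .
\]
Hence $|\cH|\pc1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Only $\pc1$ integers up to $L$ are composed of primes dividing $r$, and $|\lambda_g|\le1$ on them. After grouping the $\ell$ by their parts coprime to $r$, we may therefore assume that $\nu$ is supported on integers coprime to $r$.

On such integers, let $m_g$ be the completely multiplicative function with $m_g(p)=|z_g(p)|$. Then $|\lambda_g(n)|\le\tau(n)m_g(n)$. By H\"older's inequality,
\begin{equation}\label{holder}
\Big(\sum_\ell\nu(\ell)|\lambda_g(\ell)|\Big)^2\pc\|\nu\|_1^{3/2}Q_g^{1/2},
\qquad Q_g=\sum_\ell\nu(\ell)m_g(\ell)^4 .
\end{equation}

Let $\pi_g=\sym^4g$. Whether $z$ is real or $|z|=1$, we have
\[
|z|^{4k}\le4+\big(z^{4k}+z^{2k}+1+z^{-2k}+z^{-4k}\big)\qquad(k\ge1).
\]
This compares the coefficients in the logarithms of the Euler factors of $\sum m_g(n)^4n^{-s}$ and of $\zeta(s)^4L(s,\pi_g)$. Exponentiating, we obtain
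\[
m_g(n)^4\le\sum_{dh=n}\lambda_{\pi_g}(d)\tau_4(h)\qquad\text{for }(n,r)=1.
\]
Let $\nu_3=\nu*\nu*\nu$ be the Dirichlet convolution. Then
\[
Q_g^3=\sum_n\nu_3(n)m_g(n)^4\le\sum_{d\le L^3}a_d\lambda_{\pi_g}(d),
\qquad a_d=\sum_h\tau_4(h)\nu_3(dh).
\]
We have $\|\nu_3\|_1=\|\nu\|_1^3$, and the divisor bound gives $\|\nu_3\|_2\pc\|\nu\|_2^3$. Using either Cauchy's inequality in $h$ or the bound $\sum a_d^2\le(\sum a_d)^2$, we find that
\[
\sum_{D\le d<2D}a_d^2\pc\min\Big(\frac{L^3}D\|\nu\|_2^6,\ \|\nu\|_1^6\Big).
\]
Suppose that $\sym^4$ is injective on $\cH\subseteq\cG$. Applying Lemma \ref{symLS} to each dyadic range of $d$ gives
\begin{equation}\label{sixth}
\sum_{g\in\cH}Q_g^6\pc\Delta,\qquad\Delta=L^3\|\nu\|_2^6+r^{11}\|\nu\|_1^6 .
\end{equation}

By Lemma \ref{fibre}, the set $\cG\setminus\cG_0$ is a union of $\pc1$ such sets $\cH$. Hence H\"older's inequality gives
\[
\sum_{g\notin\cG_0}Q_g^{1/2}\pc r^{11/12}\Delta^{1/12}.
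\]
For $g\in\cG_0$ we use \eqref{sixth} with $\cH=\{g\}$. Since $|\cG_0|\pc r^{11/12}$, the sum over $\cG_0$ obeys the same bound. Inserting both into \eqref{holder} proves the theorem.
\end{proof}

\begin{cor}\label{spec}
Let $r$ be squarefree, and let $\nu$ be a complex function on the integers in $[1,L]$. Then
\[
\int_{|t_f|\le T}\Big|\sum_\ell\nu(\ell)\rho_f(\pm\ell)\Big|^2df
\pc\frac{L^{1/4}}{r^{1/12}}\|\nu\|_1^{3/2}\|\nu\|_2^{1/2}+r^{5/6}\|\nu\|_1^2 .
\]
\end{cor}

\begin{proof}
The Eisenstein series contribute $\pc\|\nu\|_1^2$. By \eqref{old}, the cusp forms contribute
\[
\pc\max_{dr_1\mid r}\ \frac dr\sum_g\Big(\sum_\ell|\nu(d\ell)\lambda_g(\ell)|\Big)^2,
\]
where $g$ runs over the newforms of level $r_1$ with $|t_g|\le T$. There are $\pc r_1$ holomorphic ones, and by Deligne's bound they contribute $\pc\|\nu\|_1^2$. For the Maass forms we apply Theorem \ref{T4} at level $r_1$. This suffices because
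\[
\frac{dr_1}r\cdot\frac{(L/d)^{1/4}}{r_1^{1/12}}\le\frac{L^{1/4}}{r^{1/12}},
\qquad\frac{dr_1}r\,r_1^{5/6}\le r^{5/6}.\qedhere
\]
\end{proof}

\section{Estimates for averages of Kloosterman fractions}\label{s5}

The next theorem gives square-root cancellation, in mean square, in a sum over a sparse set of numerators and a factor of the denominator. In this section $Z,U,W,N$ are free parameters.

\begin{thm}\label{T3}
Let $1\le Z\le U\le N^{18/79}$ and $W=N/U$. Let $\cC$ be a set of non-zero integers in $[-TN^2,TN^2]$ such that
\begin{equation}\label{spacing}
|\cC\cap I|\le T\big(Z|I|/N^2+Z^{1/2}\big)\quad\text{for every interval }I.
\end{equation}
Let $|\beta_{c,u}|\le1$, where $\beta_{c,u}=0$ unless $u$ is squarefree. Then
\[
\sum_{w\sim W}\ \sum_{N<n\le4N}\bigg|\sum_{c\in\cC}\sum_{\substack{u\sim U\\(n,uw)=1}}\beta_{c,u}\,e\Big(\frac{c\overline n}{uw}\Big)\bigg|^2\pc WN\cdot UZ .
\]
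\end{thm}

\begin{proof}
Note that $|\cC|\pc Z$. Insert the majorant $\psi(w/W)\psi(n/N)$ and open the square. For squarefree $u,u'\sim U$, let $r\le4U^2$ be their least common multiple, and put
\[
L=WNr,\qquad \nu(\ell)=\nu_{u,u'}(\ell)=\sum_{\substack{c,c'\in\cC\\cr/u-c'r/u'=\ell}}\beta_{c,u}\overline{\beta_{c',u'}} .
\]
We must bound
\begin{equation}\label{opened}
\sum_{u,u'}\sum_\ell\nu(\ell)\sum_w\psi\Big(\frac wW\Big)\sum_{(n,wr)=1}\psi\Big(\frac nN\Big)e\Big(\frac{\ell\overline n}{wr}\Big).
\end{equation}

\emph{Step 1: the coefficients.}
The function $\nu$ is supported on $|\ell|\le2TL$. For given $c'$, the condition $|\ell|\le\xi L$ confines $c$ to an interval of length at most $4\xi N^2$. So \eqref{spacing} gives
\begin{equation}\label{nu1}
\sum_{|\ell|\le\xi L}|\nu(\ell)|\pc\xi Z^2\qquad(\xi\ge Z^{-1/2}).
\end{equation}

Next, $\sum_{u,u'}\|\nu\|_2^2$ is at most the number of solutions of $(c_1-c_2)u'=(c_1'-c_2')u$. There are $\pc Z^2U^2$ solutions with $c_1=c_2$. Otherwise $c_1,c_2,u'$ leave $\pc1$ choices for $u$, and then $c_1'$ determines $c_2'$. This gives $\pc Z^3U\le Z^2U^2$ further solutions. By H\"older's inequality,
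\begin{equation}\label{nu2}
\sum_{u,u'}\|\nu\|_2^{1/4}\pc U^2Z^{1/4}.
\end{equation}
Similarly, $cu'=c'u$ has $\pc UZ$ solutions. So the terms with $\ell=0$ contribute $\pc WNUZ$ to \eqref{opened}.

\emph{Step 2: completion.}
For $\ell\ne0$ and $s=wr$, Poisson summation turns the sum over $n$ into
\begin{equation}\label{poisson}
\frac Ns\sum_{k\in\mathbb Z}\widehat\psi\Big(\frac{kN}s\Big)S(k,\ell;s).
\end{equation}
Since $|S(0,\ell;s)|\le(\ell,w)r$, the terms with $k=0$ contribute
\begin{equation}\label{e1}
\pc U^2Z^2N .
\end{equation}
By Weil's bound $|S(k,\ell;s)|\le\tau(s)(k,s)^{1/2}s^{1/2}$, the rest of \eqref{poisson} is $\pc s^{1/2}$. We use this when $0<|\ell|\le Z^{-1/2}L$. By \eqref{nu1}, these terms contribute
\begin{equation}\label{e2}
\pc U^3Z^{3/2}W^{3/2}.
\end{equation}

\emph{Step 3: the spectral bound.}
Fix $u,u'$ and put $K_0=Wr/N\le r$. The terms with $|k|>N^\eps K_0$ are negligible. Split the remaining terms according to the signs of $k$ and $\ell$, and into blocks
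\[
K\le|k|<2K,\quad|\ell|\sim\xi L,\qquad\text{where } 1\le K\le N^\eps K_0,\quad Z^{-1/2}\le\xi\le2T .
\]
Since $(Wr)^2=K_0L$, in such a block the variable $z=4\pi\sqrt{|k\ell|}/s$ has order
\[
\Xi=(\xi K/K_0)^{1/2}\pc1 .
\]

The weight $\psi(s/(Wr))\widehat\psi(kN/s)$ is a smooth function of $z/\Xi$, $|k|/K$ and $|\ell|/(\xi L)$, with bounded derivatives of each order. Insert smooth cut-offs in the last two variables, equal to $1$ on the block, and apply Mellin inversion in them. The weight becomes an integral, of bounded total mass, of functions $|k|^{it}|\ell|^{it'}\varphi(z)$ with $\varphi$ as in \eqref{bessel}.

Now apply \eqref{kuz}. By \eqref{bessel} and \eqref{LS}, the part of the spectrum with $|t_f|>N^{2\eps}T$ is negligible. On the rest we use Cauchy's inequality, with \eqref{LS} for the sum over $k$, and with Corollary \ref{spec} and \eqref{nu1} for the sum over $\ell$. The block contributes
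\[
\pc N\Big(\frac{K_0}{\xi K}\Big)^{1/4}K^{1/2}
\Big(\frac{L^{1/8}}{r^{1/24}}(\xi Z^2)^{3/4}\|\nu\|_2^{1/4}+r^{5/12}\xi Z^2\Big).
\]
This is increasing in $K$ and in $\xi$, and $NK_0^{1/2}=L^{1/2}$. It is therefore
\[
\pc(WN)^{5/8}r^{7/12}Z^{3/2}\|\nu\|_2^{1/4}+(WN)^{1/2}r^{11/12}Z^2 .
\]
Summing over the blocks, and then over $u,u'$ by means of \eqref{nu2}, we obtain
\begin{equation}\label{e3}
\pc(WN)^{5/8}U^{19/6}Z^{7/4}+(WN)^{1/2}U^{23/6}Z^2 .
\end{equation}

\emph{Step 4: conclusion.}
Divide the four terms in \eqref{e1}, \eqref{e2} and \eqref{e3} by $WNUZ=N^2Z$. Since $W=N/U$ and $Z\le U$, the quotients are at most
\[
\frac{U^3}N,\qquad\Big(\frac{U^4}N\Big)^{1/2},\qquad\Big(\frac{U^{79}}{N^{18}}\Big)^{1/24},\qquad\frac{U^{13/3}}N .
\]
Each is at most $1$, because $N\ge U^{79/18}$ and $79/18>13/3$.
\end{proof}

\section{Type I sums and proof of Proposition \ref{P1}}\label{s6}

Let $\theta$ and $\gamma$ be as in Proposition \ref{P1}. We may assume that $\gamma<\theta$. Since $\theta$ can be increased slightly, it is enough to find solutions of $\|n\alpha\|\ll n^{-\theta}$. Define $X,H,\Phi$ by \eqref{XH}. Choose $\eta>0$ with $\theta+\eta<\min(1/2,\gamma\sqrt e)$, and put $N=HX^\eta<q$. We claim that
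\begin{equation}\label{typeI}
\sum_{m\le40X/N}\tau(m)\bigg|\sum_n\psi\Big(\frac nN\Big)\Big(\Phi(mn\alpha)-\frac{\widehat\phi(0)}H\Big)\bigg|\ll\frac{X^{1+\eps}}N .
\end{equation}
Insert \eqref{Phi} and apply Poisson summation in $n$. Up to a negligible error, only the pairs $(h,m)$ with $0<|h|\le HX^\eps$ and $\|hm\alpha\|\le X^\eps/N$ contribute. Each contributes $O(X^\eps N/H)$. By Lemma \ref{bohr} and the divisor bound there are $O(X^\eps q^2/N^2)$ such pairs. As $q^2=XH$, this proves \eqref{typeI}.

Let $\chi$ be the indicator function of the $X^\gamma$-smooth integers, and put $D=4X/N^2$. Consider
\[
\Sigma=\sum_{d\sim D}\chi(d)\sum_{n_1,n_2}\psi\Big(\frac{n_1}N\Big)\psi\Big(\frac{n_2}N\Big)\chi(n_1)\chi(n_2)\Phi(dn_1n_2\alpha).
\]
We use $\chi(n_1)\chi(n_2)\ge\chi(n_1)+\chi(n_2)-1$ and apply \eqref{typeI} to each of the three resulting sums. By Dickman's theorem, $\chi$ has density $\varrho+o(1)$ among the integers of size $N$, where $\varrho=1-\log((\theta+\eta)/\gamma)>1/2$. Hence
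\[
\Sigma\ge(2\varrho-1+o(1))\frac{\widehat\phi(0)\widehat\psi(0)^2N^2}H\sum_{d\sim D}\chi(d)-O\Big(\frac{X^{1+\eps}}N\Big)\gg\frac XH .
\]
So some $X^\gamma$-smooth $n\in(X,200X]$ has $\|n\alpha\|\le1/H$. This proves Proposition \ref{P1}.\qed

\section{Type II sums and proof of Theorem \ref{T2}}\label{s7}

We return to the parameters of Section \ref{s2}. Put
\[
b(n)=\sum_{\substack{uw=n\\u\sim U,\ w\sim W}}b_ub'_w,\qquad
F(x)=\sum_nb(n)\Phi(nx),\qquad\mu=\widehat F(0)=\frac{\widehat\phi(0)}H\sum_nb(n).
\]
Then $b(n)$ is supported on $(N,4N]$, with $|b(n)|\le\tau(n)$, and $\mu\ll E$.

\begin{prop}\label{var}
We have
\[
\mathcal V:=\sum_m\psi(m/M)\big(F(m\alpha)-\mu\big)^2\ll X^\eps ME .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2} assuming Proposition \ref{var}]
The sum in Theorem \ref{T2} equals $\sum_{m\sim M}a_m(F(m\alpha)-\mu)$. By Cauchy's inequality it is
\[
\ll(M\mathcal V)^{1/2}\ll X^\eps ME^{1/2}=X^{1-\eta/2+\eps}/H.\qedhere
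\]
\end{proof}

To prove the proposition, we expand
\[
F(x)^2=\sum_{n_1,n_2}b(n_1)b(n_2)\sum_{p_1,p_2\in\mathbb Z}\phi\big(H(n_1x-p_1)\big)\phi\big(H(n_2x-p_2)\big)=F_0(x)+F_1(x).
\]
Here $F_0$ contains the terms in which $t=p_1n_2-p_2n_1$ vanishes, and $F_1$ contains the others. Both functions are smooth and $1$-periodic.

\subsection{The terms with $t=0$}
Let $d$ be the reduced denominator of $p_1/n_1=p_2/n_2$. Then $d$ divides both $n_1$ and $n_2$, and $\|dx\|\le d/(NH)$. Thus
\[
F_0(x)\ll X^\eps\sum_{d\le4N}\frac{N^2}{d^2}\,1_{\|dx\|\le d/(NH)} .
\]
In particular $\widehat F_0(0)\ll X^\eps E$.

Put $\kappa=M/q=q/(NH)$. For $m\le5M$ and $D\le d<2D$, the integer $c=md$ is at most $10\kappa Dq$. It contributes to $F_0(m\alpha)$ only if $\|c\alpha\|\le2\kappa D/q$. By Lemma \ref{bohr} there are $O((1+\kappa D)^2)$ such $c\ge1$, and there are none if $\kappa D<1/20$. So there are always $O(\kappa^2D^2)$ of them. The divisor bound now gives
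\begin{equation}\label{F0}
\sum_m\psi(m/M)F_0(m\alpha)\ll X^\eps N^2\kappa^2=X^\eps ME .
\end{equation}

\subsection{Fourier analysis in $m$}
Let $G=(F-\mu)^2-F_0=F_1-2\mu F+\mu^2$. For $c\ne0$, \eqref{Phi} gives
\[
\widehat F(c)=\frac1H\sum_{n\mid c}b(n)\widehat\phi\Big(\frac c{nH}\Big)\ll\frac{X^\eps}H\Big(1+\frac{|c|}{NH}\Big)^{-1}.
\]
By Parseval's identity, $\int_0^1(F-\mu)^2\ll X^\eps E$. Hence $\widehat G(0)\ll X^\eps E$.

Expand $G(m\alpha)$ in its Fourier series. For every $j$ we have
\[
\widehat G(c)\ll_jX^2\Big(\frac{NH}{|c|}\Big)^j,\qquad
\sum_m\psi(m/M)e(cm\alpha)\ll_jM(1+M\|c\alpha\|)^{-j}.
\]
So, with a negligible error, we may restrict the non-zero frequencies to
\[
\cC=\{c\ne0:\ |c|\le N^2,\ \|c\alpha\|\le E/M\}.
\]
By Lemma \ref{bohr} and \eqref{rel}, every interval $I$ satisfies
\begin{equation}\label{Cint}
|\cC\cap I|\ll E^4Z|I|/N^2+E^2Z^{1/2}.
\end{equation}
In particular $\sum_{c\in\cC}|\mu\widehat F(c)|\ll X^\eps E^5Z/H\ll1$. Together with \eqref{F0}, this shows that
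\begin{equation}\label{reduce}
\mathcal V\ll X^\eps ME+M\Big|\sum_{c\in\cC}\gamma_c\widehat F_1(c)\Big|
\end{equation}
for some coefficients with $|\gamma_c|\le1$.

\subsection{Reduction to Kloosterman fractions}
Unfold the integral defining $\widehat F_1(c)$ and substitute $x=(p_1+z/H)/n_1$. This gives
\begin{multline*}
\widehat F_1(c)=\sum_{n_1,n_2}\frac{b(n_1)b(n_2)}{Hn_1}\sum_{t\ne0}\
\sum_{\substack{p_1\bmod n_1\\p_1n_2\equiv t\ (n_1)}}e\Big(-\frac{cp_1}{n_1}\Big)\\
\times\int_{-1}^1\phi(z)\,\phi\Big(\frac{Ht+n_2z}{n_1}\Big)e\Big(-\frac{cz}{Hn_1}\Big)dz .
\end{multline*}
The integral vanishes unless $|t|\le8E$.

Write $d=(n_1,n_2)$, $n_1=dv$ and $n_2=dn$. The sum over $p_1$ vanishes unless $d\mid t$ and $d\mid c$. In that case it equals $d\,e(c^*\overline n/v)$, where $c^*=-ct/d^2$. Sorting the factorizations of $dv$ by the greatest common divisor of $d$ and the first factor, we also have
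\[
b(dv)=\sum_{d_1d_2=d}\ \sum_{\substack{uw=v,\ (u,d_2)=1\\u\sim U/d_1,\ w\sim W/d_2}}b_{d_1u}b'_{d_2w}.
\]

Fix $t,d_1,d_2$ and $z$, at the cost of a factor $E^{O(1)}$. In terms of $y=dv/N\in(1,4]$, the remaining weight is $d/(HN)$ times the product of
\[
\psi(y)\,y^{-1}e\Big(-\frac{cz}{HNy}\Big)\qquad\text{and}\qquad\psi(y)\,\phi\Big(\frac{Ht+dnz}{Ny}\Big).
\]
Both functions and their first two derivatives in $y$ are $O(E^2)$, uniformly in $c$ and $n$. So their Mellin transforms at $i\omega$ are $O(E^2/(1+\omega^2))$. Mellin inversion therefore separates the variables $c,u,w,n$, at the cost of a further factor $E^{O(1)}$.

Put
\[
N^*=N/d,\quad U^*=U/d_1,\quad W^*=W/d_2,\quad\cC^*=\{-ct/d^2:\ c\in\cC,\ d\mid c\}.
\]
We have shown that the sum over $c$ in \eqref{reduce} is
\begin{equation}\label{final}
\ll\frac{X^\eps E^{O(1)}}{N^2}\sup\sum_{w\sim W^*}\ \sum_{N^*<n\le4N^*}
\bigg|\sum_{c\in\cC^*}\sum_{\substack{u\sim U^*\\(n,uw)=1}}\beta_{c,u}\,e\Big(\frac{c\overline n}{uw}\Big)\bigg| .
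\end{equation}
The supremum is over $t,d_1,d_2$ and over coefficients $|\beta_{c,u}|\le1$ supported on squarefree $u$.

\subsection{Proof of Proposition \ref{var}}
We check the hypotheses of Theorem \ref{T3}, for $\eta<\sigma$ and $X$ large. Clearly $U^*W^*=N^*$. Since $d\le|t|\le8E$, we have $U^*\ge Z$ and $N^*\ge H/8$. So \eqref{rel} gives $U^*\le(N^*)^{18/79}$.

The elements of $\cC^*$ have absolute value at most $8E(N^*)^2$. They arise from elements of $\cC$ by a dilation of ratio $|t|/d^2\ge1/(8E)$. Hence \eqref{Cint} shows that the hypotheses on the set hold for $\cC^*$ and $N^*$ with $T=E^6$.

By Cauchy's inequality and Theorem \ref{T3}, the quantity \eqref{final} is
\[
\ll\frac{X^\eps E^{O(1)}}{N^2}\,WN(UZ)^{1/2}=X^\eps E^{O(1)}\Big(\frac ZU\Big)^{1/2}=X^{\eps+O(\eta)-\sigma/2}.
\]
The constant in $O(\eta)$ is absolute, so this is $O(1)$ once $\eta$ is small enough in terms of $\sigma$. Proposition \ref{var} now follows from \eqref{reduce}. This completes the proofs of Theorems \ref{T2} and \ref{T1}.\qed

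\end{document}
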